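\documentclass[a4paper, 10pt, twoside]{article}
\usepackage[english]{babel}
\usepackage{amsmath, amssymb, theorem}
\title{Brauer Traces and\\ Cauchy's Theorem in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\makeatletter
\renewcommand\subsection{\@startsection{subsection}{2}{\z@}%
  {-2.3ex\@plus -1ex \@minus -.2ex}{1ex \@plus .2ex}%
  {\normalfont\bfseries\centering}}
\makeatother

\newcommand{\note}{\textbf}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Zb}{\overline{\mathbb{Z}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
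\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\FPdim}{FPdim}

\theoremheaderfont{\scshape}
\theorembodyfont{\itshape}
\theoremstyle{change}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{Pp}[Tm]{Proposition}
\newtheorem{Lm}[Tm]{Lemma}
\newtheorem{Cr}[Tm]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{Cv}[Tm]{Convention}
\newtheorem{Df}[Tm]{Definition}
\newtheorem{Ex}[Tm]{Example}
\newtheorem{Rm}[Tm]{Remark}
\newenvironment{Pf}{\noindent{\scshape Proof}\ }%
  {\hspace*{\fill}{\scshape QED}\par\medskip}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\maketitle

\section{Introduction}

\subsection{Abstract}

Let $\cC$ be a pivotal finite tensor category in characteristic $p>0$.
We prove that every prime which divides the norm of the
Frobenius--Perron dimension of $\cC$ divides the order of the twist on
its Drinfeld centre. The category need not be semisimple, and it need
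not lift to characteristic zero. Cauchy's theorem follows for pivotal
fusion categories of global dimension zero, and for finite dimensional
Hopf algebras over any field of positive characteristic. The proof
interpolates Brauer lifts of the Frobenius--Schur indicators by a
$p$-adic function, and applies the six exponentials theorem to the
translates of this function.

\subsection{Motivation}

Cauchy's theorem says that a prime which divides the order of a finite
group divides its exponent. Kashina \cite{Kas} and Etingof and Gelaki
\cite{EG} extended the exponent to Hopf algebras, and the latter asked
whether the theorem holds for those that are semisimple and
cosemisimple. Kashina, Sommerh\"auser and Zhu \cite{KSZ} proved that it
does. Ng and Schauenburg \cite{NS1} treated semisimple quasi-Hopf
algebras over $\CC$, and Bruillard, Ng, Rowell and Wang \cite{BNRW}
treated spherical fusion categories over $\CC$. The last result is the
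arithmetic input for rank finiteness of modular categories.

In characteristic $p$ the question has a wider scope, since there every
finite dimensional Hopf algebra has finite exponent \cite{EG}. The
results above carry over to fusion categories of non-zero global
dimension, by the lifting theorem of Etingof, Nikshych and Ostrik
\cite{ENO}. We know of no general result in the literature beyond this
case. Without a lift, little is known about the arithmetic of tensor
categories even in rank two (Gelaki \cite{Gel}) or in prime dimension
(Etingof, Gelaki, Nikshych and Ostrik \cite[Remark 1.2]{EGNO2}).

The difficulty can be seen in the proof of \cite{KSZ}, which is
modelled on McKay's proof for groups \cite{McK}. For a prime $\ell$ one
computes the trace of the cyclic rotation of
$\Hom_H(k,H^{\otimes\ell})$ in two ways. It is congruent to
$(\dim H)^{\ell-1}$ modulo $\ell$, and it equals $1$ if $\ell$ does not
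divide the exponent. In characteristic $p\neq\ell$ the first statement
has no meaning. We can restore it by passing to the Brauer character,
but then the second statement is only known modulo $p$.

We show that these Brauer characters have enough structure to connect
the two primes. The Brauer trace $t(m)$ of the rotation of $m$ factors
is a $p$-adically continuous function of $m$, and near $m=1$ its
multiplicative translates span a finite dimensional space.
Transcendence theory forces the determinant of a translation to be a
root of unity. Hence $t(1)=1$ is an integral linear combination of
values of $t$ at powers of $\ell$, and these cannot all vanish modulo a
prime above $\ell$. The main results are Theorem \ref{Tm:cauchy} and
Corollary \ref{Cr:hopf}.

Several ingredients have precedents. Indicators attached to curves on a
torus are the generalized indicators of Ng and Schauenburg \cite{NS2}.
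For non-semisimple Hopf algebras, indicators with values in the ground
field were introduced by Kashina, Montgomery and Ng \cite{KMN}, who
showed that they are linearly recurrent in $m$, and were studied further
by Shimizu \cite{Shi}. Cyclic $p^n$-th powers of arbitrary lifts
underlie Kaledin's polynomial Witt vectors \cite{Kal}. Our use of the
six exponentials theorem is the one Serre \cite{Ser2} makes for abelian
representations.

\subsection{Plan of the Paper}

Section 2 collects what we need about finite tensor categories and
their tube categories. Section 3 attaches Brauer traces to diagrams on
a torus. It proves that the indicators are continuous, and constructs
traces on the tube category with values in truncated Witt vectors.
Section 4 contains the number theory, and does not depend on the
preceding sections. Section 5 combines the two to prove the theorem,
and derives the statements for Hopf algebras.

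\section{Tensor Categories and Tubes}

The material in this section is standard. We fix notation, describe the
tube category on projective objects, and reduce to a finite field of
definition. Our references are \cite{EGNO} for tensor categories and
\cite{TV} for their graphical calculus.

\subsection{Definitions}

Let $k$ be an algebraically closed field of characteristic $p>0$, and
let $\cC$ be a pivotal finite tensor category over $k$. We suppress the
associativity and pivotal isomorphisms. For objects we write $XY$
instead of $X\otimes Y$, and $X^m$ instead of $X^{\otimes m}$. The
tensor product is exact in each variable. Projective objects coincide
with injective objects, and they form a two-sided tensor ideal. Fix a
projective generator $G$ and put $A=\End(G)$.

Denote by $\Zb$ the ring of algebraic integers, and by $K$ the
Grothendieck ring (possibly without unit) of projective objects. The
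\note{regular element} and the \note{Frobenius--Perron dimension} of
$\cC$ are
\[
R=\sum_S d_S[P_S]\in K\otimes\Zb
\qquad\text{and}\qquad
D=\sum_S d_S\FPdim(P_S).
\]
Here $S$ runs over the simple objects, $d_S=\FPdim(S)$, and $P_S$ is
the projective cover of $S$. The number $D$ is a non-zero algebraic
integer, and $R^2=DR$ \cite[\S6.1]{EGNO}. The space $\Hom(\one,P_S)$
vanishes for all $S$ but one. For this $S$ it has dimension $1$, and
$S$ is invertible, so that $d_S=1$ \cite[\S6.4]{EGNO}.

We say that $D$ is \note{prime to} a prime number $\ell$ if no prime
ideal of $\Zb$ above $\ell$ contains $D$. Equivalently, $\ell$ does not
divide the norm of $D$.

The braiding and the pivotal structure of the Drinfeld centre
$\cZ(\cC)$ define its \note{twist} $\theta$. The order of $\theta$ is
the \note{exponent} of $\cC$. For spherical fusion categories over
$\CC$ this is the Frobenius--Schur exponent of \cite{NS1}.

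\begin{Cv}
From now on $N$ is a positive integer such that $\theta^N=\id$.
\end{Cv}

\subsection{The Tube Category}

The \note{tube category} $\cT$ has the projective objects of $\cC$ as
its objects, and
\[
\Hom_\cT(U,U')=\int^{Y\in\cC}\Hom(YU,U'Y).
\]
A morphism is therefore represented by a pair $(Y,f)$ with
$f:YU\to U'Y$. A sum of pairs is represented by their direct sum. The
relations are spanned by
\begin{equation}\label{eq:slide}
\bigl(Y,(1\otimes u)v\bigr)=\bigl(Y',v(u\otimes1)\bigr)
\qquad (u:Y'\to Y,\quad v:YU\to U'Y').
\end{equation}
Composition is given by
$(Y',f')\circ(Y,f)=(Y'Y,(f'\otimes1)(1\otimes f))$. For a projective
object $X$ and $a\geq1$ define the \note{rotation}
\[
r_a=(X,\id_{X^{a+1}})\in\End_\cT(X^a).
\]
Its powers are $r_a^b=(X^b,\id)$.

\begin{Pp}\label{Pp:tube}
\begin{enumerate}
\item The pairs with $Y=G$ identify $\Hom_\cT(U,U')$ with the quotient
of the $A$-bimodule $\Hom(GU,U'G)$ by its commutators with $A$.
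\item We have $r_a^{aN}=\id$ for all $X$ and $a$.
\end{enumerate}
\end{Pp}
\begin{Pf}
The functor $F(Y',Y)=\Hom(Y'U,U'Y)=\Hom(U,Y'^*U'Y)$ is exact in $Y$,
because $U$ is projective. Thus
$F(Y',Y)=\Hom(G,Y)\otimes_AF(Y',G)$, and (i) follows from the Yoneda
lemma.

By Day and Street \cite{DS} and Brugui\`eres and Virelizier \cite{BV},
the forgetful functor of $\cZ(\cC)$ has a left adjoint $I$, with
$I(U)=\int^YY^*UY$. For projective $U$ and $U'$ this gives
\[
\Hom_\cT(U,U')=\Hom(U,IU')=\Hom_{\cZ(\cC)}(IU,IU').
\]
For a central object $V$, a pair $(Y,f)$ acts from $\Hom(U',V)$ to
$\Hom(U,V)$ by composing with $f$ and closing the strand $Y$ around $V$
by means of the half braiding. By naturality of the half braiding,
$(U,\id_{UU})$ acts as composition with $\theta_V^{\pm1}$, the sign
being a matter of convention. Taking $V=IU$ we find $(U,\id)^N=\id$.
Apply this to $r_a^a=(X^a,\id)$.
\end{Pf}

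By (i) the algebra $\End_\cT(G)$ is finite dimensional. Every object of
$\cT$ is a summand of a sum of copies of $G$. Hence the Grothendieck
group $K_0(\cT)$ of idempotents in $\cT$ is free of finite rank.

Fix a projective object $X$, and consider the $A$-bimodule
\[
E=\Hom(GX,XG),\qquad a\cdot e\cdot b=(1\otimes a)\,e\,(b\otimes1).
\]
For $q\geq1$ define $\kappa:E^{\otimes q}\to\End_\cT(X^q)$ by
\[
\kappa(e_1\otimes\dots\otimes e_q)=
\bigl(G,\,(1_{X^{q-1}}\otimes e_1)\cdots(e_q\otimes1_{X^{q-1}})\bigr).
\]

\begin{Lm}\label{Lm:bimodule}
The bimodule $E$ is projective. The map $\kappa$ identifies
$\End_\cT(X^q)$ with the quotient of $E\otimes_A\dots\otimes_AE$ by its
commutators with $A$.
\end{Lm}
\begin{Pf}
View a bimodule as a bilinear functor $B(Y',Y)$ on projective objects,
and put $B^X(Y',Y)=B(Y'X,XY)$. The functor $B\mapsto B^X$ is exact, and
$E=A^X$. A simple bimodule has the form $\Hom(Y',S)\otimes\Hom(S',Y)$
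for simple objects $S$ and $S'$. Its image is
$\Hom(Y',SX^*)\otimes\Hom(X^*S',Y)$, which is a projective bimodule
since $SX^*$ and $X^*S'$ are projective objects. So $E$ is an iterated
extension of projective bimodules.

By duality, the map
$E\otimes_A\Hom(GX^j,X^jG)\to\Hom(GX^{j+1},X^{j+1}G)$ is the composition
map $\Hom(G,M)\otimes_A\Hom(P,G)\to\Hom(P,M)$ for $M=XGX^*$ and
$P=(X^j)^*GX^j$. It is bijective because $P$ is projective. Now use
induction on $j$ and Proposition \ref{Pp:tube}(i).
\end{Pf}

\subsection{Field of Definition}

The category $\cC$ is the category of modules over a finite dimensional
algebra. Its tensor product and duality are exact, so they are given by
finite dimensional bimodules, and the structural morphisms are given by
linear maps. Add the simple modules and their projective covers to
these data. The axioms of a pivotal finite tensor category, the values
of the Cartan and fusion multiplicities, and the identity
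$\theta^N=\id$ (which can be tested on the projective generator $IG$)
are constructible conditions over $\FF_p$ on finitely many structure
constants. If they have a solution in $k$, then they have one in
$\overline{\FF}_p$. This solution has the same $D$ and $N$. Our theorem
concerns these two numbers only, so the following is no restriction.

\begin{Cv}\label{Cv:finite}
We assume that $k=\overline{\FF}_p$ and that all the data above are
defined over $\FF_Q$. The $Q$-th power map then acts semilinearly on
$\cT$, fixing the objects $P_S^a$ and their rotations. It permutes the
finitely many indecomposable classes in $K_0(\cT)$. We enlarge $Q$ so
that this permutation is trivial.
\end{Cv}

\section{Brauer Traces on the Torus}

In this section we evaluate diagrams on a torus by Brauer traces. These
are not linear in the diagram, so the relations of the tube category
cannot be applied directly. We show that they can still be used modulo
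a power of $p$, in two different ways.

\subsection{Brauer Traces}

Let $W$ be the ring of Witt vectors of $k$, with Frobenius automorphism
$\sigma$ and Teichm\"uller map $c\mapsto[c]$. We embed $W$ and $\Zb$ in
$\CC_p$. The \note{Brauer trace} of an endomorphism $T$ of a finite
dimensional $k$-vector space, with eigenvalues $c_1,\dots,c_s$, is
\[
\br(T)=[c_1]+\dots+[c_s]\in W\cap\Zb.
\]
It is additive on direct sums, and it satisfies $\br(TT')=\br(T'T)$ and
$\br(cT)=[c]\br(T)$. The next lemma is well known.

\begin{Lm}\label{Lm:brauer}
\begin{enumerate}
\item If $\tilde T$ is any lift of the matrix $T$ to $W$, then
$\tr(\tilde T^{p^n})\equiv\sigma^n(\br T)$ modulo $p^{n+1}$.
\item If $T$ permutes the summands of a direct sum of $s$ spaces
cyclically, where $s>1$ is prime to $p$, then $\br(T)=0$.
\end{enumerate}
\end{Lm}
\begin{Pf}
In (i) we may assume that $T$ is triangular. Equality holds for a
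triangular lift $B$ with Teichm\"uller diagonal. Any other lift is
$B+pC$. Expand $\tr((B+pC)^{p^n})$ and collect the words in orbits
under cyclic permutation. If a word contains $pC$ and has a stabilizer
of order $p^i$, then it contains $pC$ at least $p^i$ times. Its orbit
contributes a multiple of $p^{n-i+p^i}$, and hence of $p^{n+1}$.

In (ii) the map $T$ is conjugate to $\zeta T$ for a primitive $s$-th
root of unity $\zeta$.
\end{Pf}

\subsection{Diagrams and Indicators}

A \note{diagram} on an oriented surface consists of oriented strands
labelled by objects of $\cC$ and coupons labelled by morphisms. Two
diagrams are \note{equivalent} if they are related by isotopies, and by
changes inside a disc which preserve the morphism represented in that
disc. A diagram on a planar annulus, with inner boundary word $Y$ and
outer boundary word $Y'$, defines a linear map
$\Hom(\one,Y)\to\Hom(\one,Y')$ by insertion of a coupon in the hole.

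Fix an oriented torus, a basis $(\delta,\eta)$ of its first homology,
and a fibration over the circle whose class $\alpha$ satisfies
$\alpha(\delta)=0$ and $\alpha(\eta)=1$. Given a diagram $\Gamma$ on
the torus, cut along a generic fibre. The result is an annulus, which
we draw so that $\alpha$ increases outwards. It defines an endomorphism
of some space $\Hom(\one,Y)$, the \note{cut operator}. Denote its
Brauer trace by $\langle\Gamma\rangle$.

Two choices of fibre give operators of the form $TT'$ and $T'T$, so
$\langle\Gamma\rangle$ is well defined. Every equivalence is a
composite of moves supported in small discs, and each of these misses
some fibre. Therefore $\langle\Gamma\rangle$ depends only on the
equivalence class of $\Gamma$.

For $f:YU\to UY$, let $\Gamma_{\delta,\eta}(Y,f)$ be the diagram with a
single coupon $f$ in which the strand $U$ closes up along $\delta$ and
the strand $Y$ closes up along $\eta$. We choose the sign of $\delta$
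so that this agrees with the orientation. Define
$\Gamma_{\eps,\beta}(Y,f)$ in the same way for every basis
$(\eps,\beta)$ with the orientation of $(\delta,\eta)$. We will use two
facts repeatedly. First, the two sides of (\ref{eq:slide}) give
equivalent diagrams, as one sees by sliding $u$ along $\beta$. Second,
for coprime $a$ and $b$ the pair $r_a^b=(X^b,\id)$ gives the simple
closed curve of class $a\eps+b\beta$, labelled by $X$.

\begin{Df}
For a projective object $X$ and $m\geq1$, let $\rho_m$ be the
automorphism of $\Hom(\one,X^m)$ which moves the first tensor factor to
the end. The $m$-th \note{Brauer indicator} of $X$ is
$\nu_m(X)=\br(\rho_m)$.
\end{Df}

We have $\rho_m^m=\id$. The number $\nu_m(X)$ is the value of the curve
$\delta+m\eta$ labelled by $X$.

Suppose that $p\nmid m$. Then $\nu_m(X\oplus X')=\nu_m(X)+\nu_m(X')$,
since by Lemma \ref{Lm:brauer}(ii) the non-constant words in $X$ and
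$X'$ do not contribute. Also $\nu_m(XX')=\nu_m(X'X)$, since the two
rotations are conjugate. Thus $\nu_m$ extends to a linear form on
$K\otimes\Zb$ which vanishes on commutators. Put
\[
t(m)=\nu_m(R)\in\Zb\qquad(p\nmid m).
\]
Note that $t(1)=\sum_Sd_S\dim\Hom(\one,P_S)=1$.

\begin{Lm}\label{Lm:congruence}
Let $a$ be a power of a prime $\ell\neq p$, and let $p\nmid m$. Then
\[
t(am)^a\equiv D^{a-1}\,t(m)\pmod{\ell\Zb}.
\]
\end{Lm}
\begin{Pf}
The $a$-th power of the rotation $\rho_{am}$ for $X$ is the rotation
$\rho_m$ for $X^a$. Therefore
$\nu_{am}(X)^a\equiv\br(\rho_{am}^a)=\nu_m(X^a)$. In a ring of
characteristic $\ell$, the $\ell$-th power map induces an additive map
on the quotient by the span of the commutators. Hence
\begin{equation}\label{eq:power}
\sum_Sd_S^{\,a}\,\nu_m(P_S^a)\equiv\nu_m(R^a)=D^{a-1}\,t(m)
\pmod{\ell\Zb}.
\end{equation}
The left hand side is congruent to $t(am)^a$.
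\end{Pf}

The argument for (\ref{eq:power}) applies to $\ell=p$ as well.

\subsection{Continuity}

We need some notation from linear algebra, familiar from the theory of
matrix product operators. Let $E$, $V$, $V_0$ be free modules of finite
rank over a commutative ring. For
$f=\sum_ix_i\otimes e_i\in\End(V)\otimes E$ put
\[
f^{(q)}=\sum_{i_1,\dots,i_q}\tr(x_{i_1}\cdots x_{i_q})\,
e_{i_1}\otimes\dots\otimes e_{i_q}\in E^{\otimes q}.
\]
A linear map $\Theta:E\to\End(V_0)\otimes E$ sends $f$ to
$\Theta f=(1\otimes\Theta)f\in\End(V\otimes V_0)\otimes E$. It also
defines an endomorphism $\Theta^{(q)}$ of $E^{\otimes q}$: apply
$\Theta$ to each factor, multiply the components in $\End(V_0)$, and
take the trace. In the same way a linear map $\ev:E\to\End(V_0)$
defines a linear form $\ev^{(q)}$ on $E^{\otimes q}$. Since the trace
is multiplicative on tensor products,
\begin{equation}\label{eq:mpo}
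(\Theta f)^{(q)}=\Theta^{(q)}f^{(q)}
\qquad\text{and}\qquad
\tr\bigl(((1\otimes\ev)f)^q\bigr)=\ev^{(q)}f^{(q)}.
\end{equation}
These identities require no axioms. They therefore hold for arbitrary
lifts of $f$, $\Theta$ and $\ev$ from $k$ to $W$.

\begin{Tm}\label{Tm:continuity}
Let $X$ be projective, $n\geq0$ and $m,m'\geq1$. If
$m\equiv m'\pmod{p^{2n}N}$, then
$\nu_m(X)\equiv\nu_{m'}(X)\pmod{p^{n+1}W}$.
\end{Tm}
\begin{Pf}
Put $q=p^n$ and $E=\Hom(GX,XG)$. An element $f\in\End(V)\otimes E$ is a
morphism $YX\to XY$ for $Y=V\otimes G$. Write
$\Gamma(f)=\Gamma_{\delta,\eta}(Y,f)$. A fibre parallel to the strand
$X$ meets this diagram in one point, which lies on the strand $Y$.
Hence
\[
\langle\Gamma(f)\rangle=\br\bigl((1\otimes\ev)f\bigr)
\]
for a fixed linear map $\ev:E\to\End(\Hom(\one,G))$. We construct two
operations on such $f$.

The first performs a Dehn twist. Choose a vector space $V_0$ and maps
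$\iota:XG\to V_0\otimes G$ and $\pi:V_0\otimes G\to XG$ with
$\pi\iota=\id$. Define
\[
\Theta_0(e)=(1_X\otimes\iota)(1_X\otimes e)(\pi\otimes1_X)
\in\End(V_0)\otimes E.
\]
Sliding $\pi$ shows that $\Gamma(\Theta_0f)$ is equivalent to
$\Gamma_{\delta,\eta}(XY,1_X\otimes f)$. In the latter diagram the
strand $X$ runs along $\delta+\eta$. So it is the image of $\Gamma(f)$
under the Dehn twist along $\eta$. The same slide, applied in $\cT$,
gives
\begin{equation}\label{eq:theta0}
\kappa(\Theta_0^{(q)}z)=r_q\circ\kappa(z)\qquad(z\in E^{\otimes q}).
\end{equation}

The second operation removes the kernel of $\kappa$. By Lemma
\ref{Lm:bimodule} the multiplication $A\otimes E\to E$ has a bimodule
section $e\mapsto\sum_ia_i\otimes s_i(e)$, where $(a_i)$ is a basis of
$A$. Let $\Theta_1(e)$ be the matrix with entries $s_i(e)\cdot a_j$. If
$u$ is the row $(a_j)$ and $v$ is the column $(s_i(e))$, then
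$e=(1\otimes u)v$ and $\Theta_1(e)=v(u\otimes1)$. Consequently
$\Gamma(\Theta_1f)$ is equivalent to $\Gamma(f)$. Moreover
\[
\Theta_1^{(q)}(e_1\otimes\dots\otimes e_q)=\sum_{i_1,\dots,i_q}
s_{i_1}(e_1)a_{i_2}\otimes s_{i_2}(e_2)a_{i_3}\otimes\dots\otimes
s_{i_q}(e_q)a_{i_1}.
\]
This expression is $A$-balanced at all $q$ cyclic positions, because
the section is a bimodule map. By Lemma \ref{Lm:bimodule} it vanishes
on $\ker\kappa$. We also have $\kappa\Theta_1^{(q)}=\kappa$. Thus
$\Theta_1^{(q)}$ is an idempotent with kernel $\ker\kappa$.

Since $X$ is a summand of some $V\otimes G$, there is an $f_1$ such
that $\Gamma(f_1)$ is equivalent to the curve $\delta+\eta$. Put
\[
f_m=(\Theta_1^q\,\Theta_0\,\Theta_1^q)^{m-1}\,\Theta_1^q\,f_1,
\]
where exponents without brackets denote iteration. Then $\Gamma(f_m)$
is equivalent to the curve $\delta+m\eta$, and
$\langle\Gamma(f_m)\rangle=\nu_m(X)$.

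Now lift $f_1$, $\Theta_0$, $\Theta_1$ and $\ev$ to $W$ in any way, and
keep their names. Working modulo $p^{n+1}$, put
\[
J=(\Theta_1^{(q)})^q\qquad\text{and}\qquad B=J\,\Theta_0^{(q)}J.
\]
Lemma \ref{Lm:brauer}(i) and (\ref{eq:mpo}) give
\begin{equation}\label{eq:transfer}
\sigma^n(\nu_m(X))\equiv\ev^{(q)}\bigl(B^{m-1}Jf_1^{(q)}\bigr)
\pmod{p^{n+1}}.
\end{equation}
Commuting matrices which are congruent modulo $p$ have $q$-th powers
which are congruent modulo $p^{n+1}$. Applied to $\Theta_1^{(q)}$ and
its square, this shows that $J^2=J$, so that $JB=B=BJ$. Modulo $p$, the
map $\kappa$ identifies the image of $J$ with $\End_\cT(X^q)$, and by
(\ref{eq:theta0}) it identifies $B$ with composition with $r_q$.
Proposition \ref{Pp:tube}(ii) gives $B^{qN}\equiv J$ modulo $p$. Hence
$B^{q^2N}=J$, and the right hand side of (\ref{eq:transfer}) has period
$q^2N$ for $m\geq1$.
\end{Pf}

\subsection{Traces on the Tube Category}

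Let $f\in\End_\cT(U)$ have finite order prime to $p$, and let
$f=\sum_\zeta\zeta e_\zeta$ be its decomposition by orthogonal
idempotents. Define the \note{class} of $f$ as
\[
\cl(f)=\sum_\zeta[e_\zeta]\otimes[\zeta]\in K_0(\cT)\otimes W.
\]
For the rest of this section, fix $q=p^n$ with $n\geq1$, and a basis
$(\eps,\beta)$ such that $\alpha(\beta)$ is a non-zero multiple of $q$.
Then $\alpha(\eps)$ is prime to $p$. Write
\[
\Phi(Y,f)=\langle\Gamma_{\eps,\beta}(Y,f)\rangle\in W/p^{n+1}W.
\]

\begin{Lm}\label{Lm:wire}
Let $V$ be a finite dimensional vector space, and let
$f\in\End(V)\otimes\Hom(YU,UY)$. Then
$\Phi(V\otimes Y,f)=\Phi(Y,\tr_Vf)$.
\end{Lm}
\begin{Pf}
Write $f=\sum_{i,j}x_{ij}\otimes f_{ij}$ with matrix units $x_{ij}$,
and let $T_{ij}$ be the cut operator of
$\Gamma_{\eps,\beta}(Y,f_{ij})$. The cut operator for $(Y,\tr_Vf)$ is
$\sum_iT_{ii}$. The strand along $\beta$ crosses the cut
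$w=|\alpha(\beta)|$ times. Hence the cut operator for $(V\otimes Y,f)$
is
\[
\sum_{i,j}c\,(x_{ij}\otimes1^{\otimes(w-1)})\otimes T_{ij},
\]
where $c$ is the cyclic shift of $V^{\otimes w}$. (If $\alpha(\beta)<0$,
replace $V$ by its dual and $x_{ij}$ by its transpose.) Choose lifts
$\tilde T_{ij}$ to $W$. They define lifts of both operators.

In the $q$-th power of the second lift, the coefficient of
$\tilde T_{i_1j_1}\cdots\tilde T_{i_qj_q}$ is $c^q$ composed with the
matrix units $x_{i_1j_1},\dots,x_{i_qj_q}$, placed in $q$ consecutive
factors. Since $q$ divides $w$, the permutation $c^q$ has $q$ cycles,
and each cycle contains exactly one of these factors. So the trace of
the coefficient is $1$ if $i_s=j_s$ for all $s$, and $0$ otherwise. The
$q$-th powers of the two lifts therefore have the same trace. Apply
Lemma \ref{Lm:brauer}(i).
\end{Pf}

\begin{Tm}\label{Tm:trace}
There is a $W$-linear map
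$\bar\Phi:K_0(\cT)\otimes W\to W/p^{n+1}W$ such that
$\Phi(Y,f)=\bar\Phi(\cl(Y,f))$ whenever $(Y,f)$ represents an
automorphism in $\cT$ of finite order prime to $p$.
\end{Tm}
\begin{Pf}
We first show that $\Phi$ is a function on endomorphisms in $\cT$.
Suppose that two pairs represent the same endomorphism. Finitely many
relations (\ref{eq:slide}) are involved. Let $Y$ be the direct sum of
all objects that occur, and extend all morphisms by zero. This does not
change $\Phi$, as one sees by sliding an inclusion. The two morphisms
$YU\to UY$ now differ by a sum of terms $(1\otimes c)h-h(c\otimes1)$
with $c\in\End(Y)$. It is thus enough to prove
\[
\Phi\bigl(Y,g+(1\otimes c)h\bigr)=\Phi\bigl(Y,g+h(c\otimes1)\bigr)
\]
for all $g$ and $h$. Take $V=k^2$, the row $u=(1,c)$ and the column
$v=(g,h)$. The left hand side is
$\Phi(Y,(1\otimes u)v)=\Phi(V\otimes Y,v(u\otimes1))$, and by Lemma
\ref{Lm:wire} this equals the right hand side.

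The resulting function has the properties
\[
\Phi(cf)=[c]\,\Phi(f),\qquad \Phi(ff')=\Phi(f'f),\qquad
\Phi(f\oplus f')=\Phi(f)+\Phi(f').
\]
The first, for $c\in k$, is clear. For the second, the diagram of a
composite has two parallel strands along $\beta$, each with a coupon.
Moving one of them around the torus reverses their order. For the
third, represent $f\in\End_\cT(U)$ and $f'\in\End_\cT(U')$ with the
same $Y$. The strand $U\oplus U'$ crosses the cut $|\alpha(\eps)|$
times. The space of the cut operator decomposes according to the choice
of $U$ or $U'$ at each crossing, and the operator permutes these
choices cyclically. As $\alpha(\eps)$ is prime to $p$, Lemma
\ref{Lm:brauer}(ii) shows that only the two constant choices
contribute.

By the last two properties, $e\mapsto\Phi(e)$ defines an additive map
on $K_0(\cT)$. Let $\bar\Phi$ be its linear extension. An automorphism
$\sum_\zeta\zeta e_\zeta$ is the product of the row $(\zeta e_\zeta)$
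and the column $(e_\zeta)$. The product in the other order is
$\bigoplus_\zeta\zeta e_\zeta$, on which $\Phi$ takes the value
$\sum_\zeta[\zeta]\Phi(e_\zeta)$.
\end{Pf}

\section{Auxiliary Results}

This section is about $p$-adic functions only. We recall a result from
transcendence theory, and use it to analyse functions which satisfy the
congruence of Lemma \ref{Lm:congruence}.

\begin{Cv}
In this section $L$ is a positive multiple of $p^2$. Let $\Sigma_L$ be
the monoid of positive integers congruent to $1$ modulo $L$. It is
dense in the group $U_L=1+L\ZZ_p\cong\ZZ_p$.
\end{Cv}

\subsection{Six Exponentials}

\begin{Tm}[Lang \cite{Lang}, Serre \cite{Ser1}]\label{Tm:six}
Let $x_1,x_2\in\CC_p$ be linearly independent over $\QQ$, and likewise
$y_1,y_2,y_3\in\CC_p$. Suppose that all $x_iy_j$ lie in the disc of
convergence of the exponential. Then at least one of the numbers
$\exp(x_iy_j)$ is transcendental.
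\end{Tm}

\begin{Cr}[cf. Serre \cite{Ser2}]\label{Cr:character}
Let $\chi:U_L\to\CC_p^\times$ be a continuous homomorphism with
algebraic values on $\Sigma_L$. Then there are integers $s>0$ and $s'$
such that $\chi(u)^s=u^{s'}$ for all $u$.
\end{Cr}
\begin{Pf}
On a small open subgroup we have $\chi(u)=\exp(h\log u)$ for some
$h\in\CC_p$. This subgroup contains three multiplicatively independent
elements of $\Sigma_L$. Their logarithms are linearly independent over
$\QQ$. Theorem \ref{Tm:six}, with $x_1=1$ and $x_2=h$, shows that $h$
is rational. Take for $s$ the denominator of $h$ times the index of the
subgroup.
\end{Pf}

\subsection{Functions of Finite Rank}

For a function $t$ on $U_L$, define its \note{translates} by
$(\tau_ut)(v)=t(uv)$. We say that $t$ has \note{finite rank} if they
span a finite dimensional space. Equivalently, the matrices
$(t(u_iv_j))$ have bounded rank.

\begin{Pp}\label{Pp:units}
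Let $t:U_L\to\CC_p$ be a continuous function of finite rank, with
$t(\Sigma_L)\subset\Zb$ and $t(1)=1$. Let $D\in\Zb$ be non-zero.
Suppose that
\[
t(am)^a\equiv D^{a-1}\,t(m)\pmod{\ell\Zb}
\]
whenever $a,m\in\Sigma_L$ and $a$ is a power of the prime $\ell$. Then
$D$ is prime to every prime number which does not divide $L$.
\end{Pp}
\begin{Pf}
Let $d\geq1$ be the dimension of the span of the translates. By
continuity and density there are
$m_1,\dots,m_d,m'_1,\dots,m'_d\in\Sigma_L$ such that the matrix
\[
C_u=\bigl(t(u\,m_i\,m'_j)\bigr)_{i,j}
\]
is invertible for $u=1$. The functions $\tau_{m_i}t$ then form a basis,
in which $\tau_u$ has the matrix $C_uC_1^{-1}$. Therefore
\[
\chi(u)=\det\tau_u=\det C_u/\det C_1
\]
is a continuous homomorphism with algebraic values on $\Sigma_L$. By
Corollary \ref{Cr:character} we have $\chi(u)^s=u^{s'}$.

Choose a prime number $r\nmid L$ such that $D\det C_1$ is prime to $r$,
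and a power $a>1$ of $r$ in $\Sigma_L$. The $a$-th power map is a ring
endomorphism of $\Zb/r\Zb$, so
\[
(\det C_a)^a\equiv D^{(a-1)d}\det C_1\pmod{r\Zb}.
\]
Thus $\chi(a)$ is a unit at the primes above $r$. Since
$\chi(a)^s=a^{s'}$, this forces $s'=0$. All values of $\chi$ are
therefore roots of unity.

Now let $\ell\nmid L$ be any prime number, and let $a>1$ be a power of
$\ell$ in $\Sigma_L$. The powers $C_{a^i}C_1^{-1}$ of the matrix of
$\tau_a$ have entries in one number field, with common denominator
$\det C_1$. Hence the characteristic polynomial of $\tau_a$ has
coefficients in $\Zb$. Its constant term is a root of unity. By the
Cayley--Hamilton theorem, the identity is a $\Zb$-linear combination of
$\tau_a,\dots,\tau_a^d$. Applying this to $t$ and evaluating at $1$, we
obtain
\[
1=c_1t(a)+c_2t(a^2)+\dots+c_dt(a^d)\qquad(c_i\in\Zb).
\]
By the congruence with $m=1$, a prime ideal above $\ell$ which contains
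$D$ contains every $t(a^i)$ with $i\geq1$. So there is no such ideal.
\end{Pf}

\section{Exponent and Dimension}

We now show that the function $t(m)=\nu_m(R)$ satisfies the hypotheses
of Proposition \ref{Pp:units}. This proves the main theorem. We then
translate it to Hopf algebras.

\subsection{Translates of the Indicators}

Restrict $t$ to the positive integers congruent to $1$ modulo $p^2N$.
By Theorem \ref{Tm:continuity} this restriction is uniformly continuous
for the $p$-adic metric. It extends to a continuous function on
$1+p^2N\ZZ_p$, with values in the ring of integers of $\CC_p$. We
denote the extension by $t$ as well.

Let $a\equiv1\pmod{p^2N}$ be positive. Since $N$ divides $a-1$,
Proposition \ref{Pp:tube}(ii) shows that the order of $r_a^{a-1}$
divides $a$. For $X=P_S$ put
\[
v_a(X)=\cl(r_a^{a-1})\in K_0(\cT)\otimes W.
\]

\begin{Lm}\label{Lm:factor}
Let $n\geq2$. Let $x$ and $M$ be positive integers such that
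\[
x\equiv1\pmod{p^2N},\qquad M\equiv0\pmod{p^nN},\qquad
M\equiv-1\pmod x.
\]
There is a linear map $\bar\Phi:K_0(\cT)\otimes W\to W/p^{n+1}W$ with
the following property. If $a\equiv1\pmod{p^2Nx}$ is positive, and $x$
is congruent to a power of $Q$ modulo $a$, then for all $S$
\[
\nu_{(a+M)/x}(P_S)\equiv\bar\Phi(v_a(P_S))\pmod{p^{n+1}}.
\]
\end{Lm}
\begin{Pf}
Put
\[
\eps=\delta+\frac{1+M}{x}\,\eta\qquad\text{and}\qquad
\beta=-x\delta-M\eta.
\]
This change of basis has determinant $1$, and $\alpha(\beta)=-M$. Let
$\bar\Phi$ be the map of Theorem \ref{Tm:trace} for this basis. With
$b=(a-1)/x$ we have
\[
a\eps+b\beta=\delta+\frac{a+M}{x}\,\eta.
\]
So the indicator in the statement reduces to $\Phi(f)$, where
$f=r_a^b$. Since $N$ divides $b$, we have $f^a=\id$, and Theorem
\ref{Tm:trace} gives $\Phi(f)=\bar\Phi(\cl f)$.

It remains to compare $\cl(f)$ with $v_a=\cl(f^x)$. The semilinear
symmetry of Convention \ref{Cv:finite} fixes $f$, so it sends the
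idempotent $e_\zeta$ of $f$ to $e_{\zeta^Q}$. It acts trivially on
$K_0(\cT)$. Hence $[e_\zeta]=[e_{\zeta^Q}]$ for all $a$-th roots of
unity $\zeta$, and by the hypothesis on $x$ also
$[e_\zeta]=[e_{\zeta^x}]$. We conclude that
\[
\cl(f^x)=\sum_\zeta[e_\zeta]\otimes[\zeta^x]
=\sum_\zeta[e_{\zeta^x}]\otimes[\zeta^x]=\cl(f).
\]
\end{Pf}

\begin{Pp}\label{Pp:rank}
For large $c$ the restriction of $t$ to $1+p^cN\ZZ_p$ has finite rank.
\end{Pp}
\begin{Pf}
Choose a prime number $a_0\equiv1\pmod{p^2N}$. The closure of the
powers of $Q$ in $\ZZ_{a_0}^\times$ is open, so it contains
$1+a_0^e\ZZ_{a_0}$ for some $e\geq1$. Put $x_0=1+p^2Na_0^e$. Then every
power of $x_0$ is congruent to a power of $Q$ modulo every power of
$a_0$. Let $a_1>1$ be a power of $a_0$ with $a_1\equiv1\pmod{x_0}$.
Choose $c\geq2$ such that $U=1+p^cN\ZZ_p$ lies both in the closure of
the powers of $x_0$ and in the closure of the powers of $a_1$.

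Let $s$ exceed the rank of $K_0(\cT)$. We claim that
$\det(t(u_i/w_j))=0$ for all $u_1,\dots,u_s,w_1,\dots,w_s\in U$. By
continuity we may assume that the $w_j$ are powers of $x_0$, all
dividing $x=x_0^I$, say. The integer $a_1^x$ is congruent to $1$ modulo
$x$. As $x$ is prime to $p$, its powers have the same $p$-adic closure
as those of $a_1$. So we may also assume that the $u_i$ are powers of
$a_1^x$.

For each $n\geq2$, choose $M_n>0$ with $M_n\equiv0\pmod{p^nN}$ and
$M_n\equiv-1\pmod x$. The integers $m_{ij}=(u_i+M_n)/w_j$ are congruent
to $1$ modulo $p^2N$. Lemma \ref{Lm:factor} provides linear maps
$\bar\Phi_j$ such that, after extension of scalars to the integers of
$\CC_p$,
\[
t(m_{ij})\equiv\bar\Phi_j\Bigl(\sum_Sd_S\,v_{u_i}(P_S)\Bigr)
\pmod{p^{n+1}}.
\]
Modulo $p^{n+1}$, the matrix $(t(m_{ij}))$ thus factors through a free
module of rank less than $s$. Its determinant is therefore divisible by
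$p^{n+1}$. As $n$ tends to infinity, $m_{ij}$ tends to $u_i/w_j$. This
proves the claim.
\end{Pf}

\subsection{Cauchy's Theorem}

\begin{Tm}\label{Tm:cauchy}
Let $\cC$ be a pivotal finite tensor category over an algebraically
closed field of characteristic $p>0$. Suppose that the twist of
$\cZ(\cC)$ satisfies $\theta^N=\id$. Then every prime number which
divides the norm of $\FPdim(\cC)$ divides $N$.
\end{Tm}
\begin{Pf}
We may adopt Convention \ref{Cv:finite}. By Proposition \ref{Pp:rank}
and Lemma \ref{Lm:congruence}, Proposition \ref{Pp:units} applies with
$L=p^cN$. Hence $D$ is prime to every prime number which does not
divide $pN$.

Suppose finally that $p\nmid N$, and let $a>1$ be a power of $p$ with
$a\equiv1\pmod N$. The rotation $\rho_a$ is unipotent, so
$\nu_a(P_S)=\dim\Hom(\one,P_S^a)=\nu_1(P_S^a)$. By Theorem
\ref{Tm:continuity} with $n=0$, this integer is congruent to
$\nu_1(P_S)$ modulo $p$. Now (\ref{eq:power}) with $\ell=p$ and $m=1$
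gives
\[
D^{a-1}\equiv\sum_Sd_S^{\,a}\,\nu_1(P_S^a)
\equiv\sum_Sd_S^{\,a}\,\nu_1(P_S)=1\pmod{p\Zb}.
\]
So $D$ is prime to $p$.
\end{Pf}

\begin{Cr}
Let $\cC$ be a pivotal fusion category in positive characteristic, of
arbitrary global dimension, such that $\FPdim(\cC)$ is an integer. If
the exponent of $\cC$ is a power of a prime $\ell$, then so is
$\FPdim(\cC)$.
\end{Cr}

\subsection{Hopf Algebras}

Let $H$ be a finite dimensional Hopf algebra. In this paragraph $S$
denotes the antipode and $\epsilon$ the counit. For a Hopf automorphism
$\varphi$ of $H$, define the \note{twisted power map}
\[
P_n^\varphi(h)=h_{(1)}\,\varphi(h_{(2)})\cdots\varphi^{n-1}(h_{(n)}).
\]
We call it \note{trivial} if it equals $h\mapsto\epsilon(h)1$. If it is
trivial for $n$, then it is trivial for every multiple of $n$. The
least $n$ for which it is trivial is Kashina's exponent \cite{Kas} when
$\varphi=\id$. It is the exponent of Etingof and Gelaki when
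$\varphi=S^{-2}$. They show that $P_n^{S^{-2}}$ is trivial if and only
if the Drinfeld element $u$ of the double of $H$ satisfies $u^n=1$
\cite[Theorem 2.5]{EG}. In that case $S^{2n}=\id$, since $S^2$ is
conjugation by $u$. Recall that $H$ is \note{pivotal} if $S^2$ is
conjugation by a grouplike element.

\begin{Cr}\label{Cr:hopf}
Let $H$ be a finite dimensional Hopf algebra over a field of positive
characteristic.
\begin{enumerate}
\item If $H$ is pivotal and $h_{(1)}\cdots h_{(n)}=\epsilon(h)1$ for
all $h\in H$, then every prime divisor of $\dim H$ divides $n$.
\item In general, every prime divisor of $\dim H$ divides at least one
of the two exponents of $H$.
\end{enumerate}
\end{Cr}
\begin{Pf}
We may assume that the field is algebraically closed. If $g$ is a
grouplike element fixed by $\varphi$, then
\begin{equation}\label{eq:inner}
P_n^\varphi(hg)=P_n^{\varphi\circ\mathrm{Ad}\,g}(h)\,g^n.
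\end{equation}
So if $P_n^\varphi$ is trivial, then $g^n=1$ and
$P_n^{\varphi\circ\mathrm{Ad}\,g}$ is trivial.

For (i), let $S^2=\mathrm{Ad}\,g$, and apply (\ref{eq:inner}) to
$g^{-1}$ and $\varphi=\id$. We find that $g^n=1$ and that
$P_n^{S^{-2}}$ is trivial, so $u^n=1$. The category of $H$-modules is
pivotal, with Frobenius--Perron dimension $\dim H$. The twist of its
centre is the action of $(gu^{-1})^{\pm1}$, and $g$ commutes with $u$.
Theorem \ref{Tm:cauchy} applies with $N=n$.

For (ii) we pass to a smash product (cf. Li \cite{Li}). Let $n$ be the
least common multiple of the two exponents. By Radford's formula
\cite{Rad}, $S^4$ is the composite of conjugation by a grouplike
element of $H$ and the transpose of conjugation by a grouplike element
of $H^*$. These two automorphisms and $S^2$ commute, and they fix both
grouplike elements. The transpose of $P_n^\varphi$ is $P_n^{\varphi^*}$.
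Applying (\ref{eq:inner}) in $H$ and then in $H^*$, we see that
triviality for $\varphi=S^{2j}$ implies triviality for
$\varphi=S^{2j+4}$. Hence $P_n^{S^{2j}}$ is trivial for all $j\geq0$.

Adjoin to $H$ a grouplike element $g$ with $g^n=1$ and
$ghg^{-1}=S^2(h)$. The result is a pivotal Hopf algebra of dimension
$n\dim H$, in which
$P_n^{\id}(hg^j)=P_n^{S^{2j}}(h)\,g^{jn}=\epsilon(h)1$. Now use (i).
\end{Pf}

\begin{Ex}
Let $H$ be the group algebra of a finite group. For $p\nmid m$, the
number $t(m)$ counts the solutions of $g^m=1$, and Lemma
\ref{Lm:congruence} is McKay's counting argument \cite{McK}. Here $t$
is constant on $\Sigma_L$, and Proposition \ref{Pp:units} is immediate.
\end{Ex}

\begin{Ex}
The converse of Corollary \ref{Cr:hopf} fails at the prime $p$. For odd
$p$, Sweedler's Hopf algebra of dimension $4$ is pivotal. It contains
an element $x$ with $\Delta(x)=x\otimes1+g\otimes x$, where $g^2=1$. We
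have $P_n^{\id}(x)=(1+g+\dots+g^{n-1})x$, which vanishes only if $2p$
divides $n$.
\end{Ex}

\begin{Rm}
By (\ref{eq:inner}) the two exponents agree for pivotal Hopf algebras.
We do not decide whether one of them alone suffices in Corollary
\ref{Cr:hopf}(ii). Nor do we address the converse of Theorem
\ref{Tm:cauchy} at primes other than $p$.
\end{Rm}

\end{document}
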